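\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Spin Needlets Spectral Estimation without Decorrelation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Central Limit Theorem of Geller, Lan and Marinucci for the spin needlet estimator of the angular power spectrum on a partially observed sphere. The estimator is the squared length of a Gaussian vector, and Bessel's inequality shows that no direction carries a significant part of the variance of this vector. Neither decorrelation inequalities nor cumulants are needed, and the one estimate we use on the tails of the needlets is proved directly from the characters of $SO(3)$. The argument also removes the smoothness assumption on the spectrum and yields a rate of convergence.

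\begin{itemize}
\item Keywords and Phrases: Spin Random Fields, Spin Needlets, Angular Power Spectrum Estimation, Missing Observations, Berry--Esseen Bounds
\end{itemize}
\end{abstract}

\section{Introduction}

The polarization of the Cosmic Microwave Background is modelled as a Gaussian isotropic random section of the spin 2 line bundle over the sphere; see \cite{mp} for an account. Its angular power spectrum must be estimated from a single realization, part of which is hidden by foreground emission. Needlets are well suited to this task, because they are concentrated both in frequency and in space. They were constructed for scalar functions in \cite{npw1,npw2} and for spin functions in \cite{gelmar}. In the scalar case, high-frequency limit theorems for their coefficients go back to \cite{bkmp}, and consistency of spectral estimators in the presence of gaps was shown in \cite{fg}.

For spin fields, the main theorem of Geller, Lan and Marinucci \cite[Theorem 5]{glm} states that the estimator built from the coefficients located away from the mask is asymptotically Gaussian. Their proof, which is the simplest we know of for a masked sphere, works with the individual entries of the covariance matrix of the coefficients. It combines the localization and decorrelation inequalities of \cite{gelmar}, a convolution inequality over cubature points from \cite{npw2}, the diagram formula and the fourth moment theorem \cite{np}. This gives the result for an ideal estimator computed without gaps; two further expansions then compare the variances and the values of the ideal and the actual estimators.

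Here we never estimate an off-diagonal entry. It suffices to know the trace of the covariance matrix and to bound its largest eigenvalue. Without gaps, the trace is explicit and the eigenvalue bound is Bessel's inequality. Discarding coefficients cannot increase the largest eigenvalue, and the effect of the mask on both quantities is controlled by the triangle inequality. The classical Berry--Esseen theorem can then be applied to the actual estimator. The only property of needlets which is not immediate from their definition is that they are small away from their centres, and we prove this by summation by parts.

Several ingredients have been used before. Diagonalizing a Gaussian quadratic form is classical. It underlies the full-sky Central Limit Theorem of \cite[Section 8]{gelmar} (see also \cite{mixed}), where the spin harmonics provide the eigenvectors, and the results of \cite{dcl} on local integrals of random waves. The discrete orthogonality of spin harmonics is the basis of the tight frame property, see \cite{mixed}. The effect of a mask is measured in \cite{fg} by the size of the needlet on the masked region, as it is below. Our tail estimate is weaker than the one in \cite{gelmar}; its proof adapts the reduction to trigonometric sums of \cite{npw1}, with the character formula in place of the Mehler--Dirichlet formula (localized sums of characters on $SO(3)$ appear for instance in \cite{ef,gk}). The contribution of this paper is to observe that these elementary tools are enough for the masked estimator.

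Section 2 collects some textbook identities for spin harmonics. Section 3 introduces needlets and random fields and proves two auxiliary results, and Section 4 contains the theorem and its proof. We write $c$ for positive constants which may change from line to line but do not depend on $j$ or $k$, and $x_j\approx y_j$ means that $c^{-1}y_j\le x_j\le c\,y_j$ for all large $j$. Inner products are linear in the first argument.

\section{Geometric Background}

Fix $s\in\mathbb{Z}$. Let $d$ be the geodesic distance on $\mathbb{S}^2$, $p_0$ the North Pole, and $R_z(t)$ the rotation by the angle $t$ around the axis through $p_0$. We denote by $D^l$ the irreducible unitary representation of $SO(3)$ of dimension $2l+1$, written in the basis for which $D^l(R_z(t))=\mathrm{diag}(e^{-imt})_{|m|\le l}$.

For each $p\in\mathbb{S}^2$ choose, measurably, a rotation $g_p$ with $g_pp_0=p$. This fixes a reference direction at $p$, so that spin $s$ sections become complex-valued functions. A different choice multiplies their values at $p$ by a common phase, and has no effect on our statistics. The spin spherical harmonics
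\[
Y_{lms}(p)=(-1)^m\sqrt{\frac{2l+1}{4\pi}}\,D^l_{-m,s}(g_p),\qquad l\ge|s|,\quad |m|\le l,
\]
form an orthonormal basis of the space $L^2_s$ of square integrable sections, see \cite{gelmar,mp}. We need three facts about them.

First, since $D^l$ is a unitary representation,
\begin{equation}\label{add}
\sum_{m}Y_{lms}(p)\overline{Y_{lms}(q)}=\frac{2l+1}{4\pi}\,D^l_{ss}(g_q^{-1}g_p),
\qquad
\sum_m|Y_{lms}(p)|^2=\frac{2l+1}{4\pi}.
\end{equation}

Second, let $\chi_l=\mathrm{tr}\,D^l$. A rotation $h$ by an angle $\omega\in(0,\pi]$ is conjugate to $R_z(\omega)$, and for any $g$ we have $\chi_l(gR_z(t))=\sum_mD^l_{mm}(g)e^{-imt}$. Hence
\begin{equation}\label{char}
\chi_l(h)=\frac{\sin((l+\frac12)\omega)}{\sin(\omega/2)},
\qquad
D^l_{ss}(g)=\frac1{2\pi}\int_0^{2\pi}\chi_l(gR_z(t))\,e^{ist}\,dt .
\end{equation}

Third, $Y_{lms}\overline{Y_{l'm's}}$ is an ordinary spherical polynomial of degree at most $l+l'$. Indeed, $D^l_{-m,s}\overline{D^{l'}_{-m',s}}$ is a matrix coefficient of $D^l\otimes\overline{D^{l'}}$, which contains only representations $D^L$ with $L\le l+l'$. Being invariant under $g\mapsto gR_z(t)$, it is a combination of the entries $D^L_{m''0}$, which are multiples of scalar spherical harmonics.

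\section{Spin Needlets and Gaussian Spin Fields}

We work with the needlets of \cite{glm}. Fix $B>1$ and a nonnegative $C^\infty$ function $b\not\equiv0$ supported in $[1/B,B]$. For each $j\ge0$, let $\{\xi_{jk},\lambda_{jk}\}_k$ be cubature points and weights which integrate exactly the spherical polynomials of degree at most $2B^{j+1}$. As usual, there are $\approx B^{2j}$ points, every point of the sphere lies within distance $cB^{-j}$ of one of them, and $\lambda_{jk}\approx B^{-2j}$ uniformly in $k$. For $l\ge|s|$ put
\[
e_{ls}=(l-s)(l+s+1)=(l+\tfrac12)^2-(s+\tfrac12)^2,\qquad b_{jl}=b(B^{-j}\sqrt{e_{ls}}).
\]
The spin needlets are
\[
\psi_{jk}(p)=\sqrt{\lambda_{jk}}\sum_lb_{jl}\sum_mY_{lms}(p)\overline{Y_{lms}(\xi_{jk})}.
\]
We have $l\le\sqrt{e_{ls}}\le l+1$ as soon as $l\ge s(s+1)$. Thus, for large $j$,
\begin{equation}\label{band}
b_{jl}\neq0\quad\Longrightarrow\quad B^{j-1}-1<l<B^{j+1}.
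\end{equation}
For $l,l'$ in this range the cubature is exact on $Y_{lms}\overline{Y_{l'm's}}$, that is,
\begin{equation}\label{orth}
\sum_k\lambda_{jk}Y_{lms}(\xi_{jk})\overline{Y_{l'm's}(\xi_{jk})}=\delta_l^{l'}\delta_m^{m'}.
\end{equation}

The following estimate is all we require on the tails of $\psi_{jk}$.

\begin{proposition}\label{tail}
For every integer $M\ge1$ there is a constant $c_M$ such that, for all $j,k$ and $p\ne\xi_{jk}$,
\[
|\psi_{jk}(p)|\le c_M\,B^{(1-M)j}\,d(p,\xi_{jk})^{-M-1}.
\]
\end{proposition}

\begin{proof}
Put $w_l=(2l+1)b_{jl}$ for $l\ge|s|$, and $w_l=0$ for all other integers $l$. Let $\omega_t\in[0,\pi]$ be the angle of the rotation $g_{\xi_{jk}}^{-1}g_pR_z(t)$. This rotation moves $p_0$ by the distance $d(p,\xi_{jk})$, and no rotation moves a point by more than its angle; hence $\omega_t\ge d(p,\xi_{jk})$. By (\ref{add}) and (\ref{char}),
\[
\psi_{jk}(p)=\frac{\sqrt{\lambda_{jk}}}{8\pi^2}\int_0^{2\pi}\frac{\sum_lw_l\sin((l+\frac12)\omega_t)}{\sin(\omega_t/2)}\,e^{ist}\,dt .
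\]
With $\nabla w_l=w_l-w_{l-1}$ we have $(1-e^{i\omega})^M\sum_lw_le^{il\omega}=\sum_l(\nabla^Mw_l)e^{il\omega}$. Since $w_l$ is real and $|1-e^{i\omega}|=2\sin(\omega/2)\ge2\omega/\pi$ on $[0,\pi]$, it follows that
\[
|\psi_{jk}(p)|\le c\,B^{-j}\,d(p,\xi_{jk})^{-M-1}\sum_l|\nabla^Mw_l| .
\]
Finally, $w_l=2B^jF_j((l+\frac12)B^{-j})$ for all $l\in\mathbb{Z}$, where
\[
F_j(x)=x\,b\big(\sqrt{x^2-\eta_j^2}\big)\,\mathbf{1}_{\{x>\eta_j\}},\qquad\eta_j=|s+\tfrac12|B^{-j}.
\]
Because $b$ vanishes near $0$, the functions $F_j$ are smooth, and their supports and derivatives of each order are bounded uniformly in $j$. So $\nabla^Mw_l$ vanishes for all but $O(B^j)$ values of $l$, and is $O(B^{(1-M)j})$ by the mean value theorem. The last sum is therefore $O(B^{(2-M)j})$.
\end{proof}

Now let $P$ be a centred, jointly measurable, isotropic spin $s$ random field whose real and imaginary parts are jointly Gaussian; for polarization, $s=2$ and $P=Q+iU$. Its angular power spectrum $\{C_l\}$ is defined by (see \cite{gelmar,glm})
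\[
a_{lm}=\langle P,Y_{lms}\rangle,\qquad Ea_{lm}\overline{a_{l'm'}}=C_l\,\delta_l^{l'}\delta_m^{m'},\qquad E\|P\|^2_{L^2_s}=\sum_l(2l+1)C_l<\infty .
\]
The variables $\langle P,f\rangle$, $f\in L^2_s$, are centred and jointly Gaussian. Among them are the needlet coefficients
\begin{equation}\label{coef}
\beta_{jk}=\langle P,\psi_{jk}\rangle=\sqrt{\lambda_{jk}}\sum_lb_{jl}\sum_ma_{lm}Y_{lms}(\xi_{jk}).
\end{equation}

Our probabilistic tool is the Berry--Esseen theorem \cite[Section XVI.5]{feller}. Write $d_K(W)=\sup_t|\Pr(W\le t)-\Phi(t)|$, with $\Phi$ the standard Gaussian distribution function. If $W_1,\dots,W_r$ are independent and centred, with $\sigma^2=\sum_iEW_i^2>0$, then $d_K(\sigma^{-1}\sum_iW_i)\le6\sigma^{-3}\sum_iE|W_i|^3$. We use it in the following standard form.

\begin{proposition}\label{gauss}
Let $X\not\equiv0$ be a centred Gaussian vector in $\mathbb{C}^n=\mathbb{R}^{2n}$ such that $E|\langle X,u\rangle|^2\le\rho$ for all unit vectors $u\in\mathbb{C}^n$, and let $\sigma^2=Var\,|X|^2$. Then, for an absolute constant $c$ and every $T\in\mathbb{R}$,
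\[
\frac{(E|X|^2)^2}{n}\le\sigma^2\le2\rho\,E|X|^2,
\qquad
d_K\Big(\frac{|X|^2-T}{\sigma}\Big)\le\frac{c\rho+\big|E|X|^2-T\big|}{\sigma}.
\]
\end{proposition}

\begin{proof}
The inner product of $\mathbb{R}^{2n}$ is $\mathrm{Re}\langle\cdot,\cdot\rangle$, so the eigenvalues $\mu_1,\dots,\mu_{2n}$ of the real covariance matrix of $X$ lie in $[0,\rho]$. The law of $|X|^2$ is that of $\sum_i\mu_iZ_i^2$, with $Z_i$ independent standard Gaussians. Thus $E|X|^2=\sum_i\mu_i$ and $\sigma^2=2\sum_i\mu_i^2$, and the bounds on $\sigma^2$ follow from Cauchy--Schwarz and from $\mu_i\le\rho$. For $T=E|X|^2$, the Berry--Esseen theorem with $W_i=\mu_i(Z_i^2-1)$ bounds $d_K$ by $c\sigma^{-3}\sum_i\mu_i^3\le c\rho/\sigma$. The general case follows because $0\le\Phi'\le1$.
\end{proof}

\section{The Spectral Estimator on a Masked Sphere}

We make a single assumption on the spectrum.

\begin{condition}\label{cond}
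There exist $\alpha>2$ and $c_0>0$ such that $c_0^{-1}l^{-\alpha}\le C_l\le c_0\,l^{-\alpha}$ for all $l\ge\max(1,|s|)$.
\end{condition}

This is the first half of the condition in \cite{glm}, where bounds on all derivatives of $l^\alpha C_l$ are imposed as well. The quantity to be estimated is
\[
\Gamma_j=\sum_lb_{jl}^2(2l+1)C_l .
\]
The field is observed outside a Borel set $G$. Fix $\varepsilon>0$ such that the open set $\{p:d(p,G)>\varepsilon\}$ is not empty (otherwise there is no estimator), and put
\[
K_j=\{k:d(\xi_{jk},G)>\varepsilon\},\qquad n_j=\mathrm{card}\,K_j,\qquad\Lambda_j=\sum_{k\in K_j}\lambda_{jk}.
\]
That open set contains a spherical cap, so $n_j\approx B^{2j}$ and $\Lambda_j\approx1$. The observable coefficients and the estimator are
\[
\beta^*_{jk}=\int_{\mathbb{S}^2\setminus G}P(p)\overline{\psi_{jk}(p)}\,dp,
\qquad
\widehat\Gamma^*_j=\frac{4\pi}{\Lambda_j}\sum_{k\in K_j}|\beta^*_{jk}|^2 .
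\]

\begin{remark}
The factor $4\pi$ is missing from the definition of the estimator in the arXiv version of \cite{glm}. This is a slip of normalization: by (\ref{var}) below, the factor is needed for unbiasedness even when $G$ is empty. One may equivalently omit it and centre at $\Gamma_j/4\pi$.
\end{remark}

We can now state the result.

\begin{theorem}\label{main}
Under Condition \ref{cond},
\[
S_j:=\frac{\widehat\Gamma^*_j-\Gamma_j}{\sqrt{Var\{\widehat\Gamma^*_j\}}}\rightarrow_dN(0,1),\quad\text{as }j\to\infty .
\]
More precisely, $Var\{\widehat\Gamma^*_j\}\approx B^{2(1-\alpha)j}$ and $d_K(S_j)=O(B^{-j})$.
\end{theorem}

\begin{proof}
Take $j$ large, and write $n=n_j$, $v=B^{-\alpha j}$ and $T=\Lambda_j\Gamma_j/4\pi$. Consider the centred Gaussian vectors $X=(\beta_{jk})_{k\in K_j}$ and $X^*=(\beta^*_{jk})_{k\in K_j}$ in $\mathbb{C}^n$. With $\sigma^2=Var\,|X^*|^2$, we have $S_j=(|X^*|^2-T)/\sigma$. Propositions \ref{ideal} and \ref{mask} below show that, uniformly over unit vectors $u$,
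\[
E|X|^2=T\approx nv,\qquad E|\langle X,u\rangle|^2\le cv,\qquad\delta^2:=E|X^*-X|^2\le cv/n .
\]
By the triangle inequality in mean square,
\[
\big|E|X^*|^2-T\big|\le\delta(2\sqrt T+\delta)\le cv,
\qquad
E|\langle X^*,u\rangle|^2\le(\sqrt{cv}+\delta)^2\le cv .
\]
In particular $E|X^*|^2\approx nv$. Proposition \ref{gauss}, applied to $X^*$ with $\rho=cv$, gives
\[
\sigma^2\approx nv^2,\qquad d_K(S_j)\le cv/\sigma\le c\,n^{-1/2}.
\]
Since $n\approx B^{2j}$ and $Var\{\widehat\Gamma^*_j\}=(4\pi/\Lambda_j)^2\sigma^2$, the theorem follows.
\end{proof}

It remains to verify the three estimates, for which we keep the same notation.

\begin{proposition}\label{ideal}
Under Condition \ref{cond}, $E|X|^2=T\approx nv$, and $E|\langle X,u\rangle|^2\le cv$ for all unit vectors $u\in\mathbb{C}^n$ and all large $j$.
\end{proposition}

\begin{proof}
By (\ref{coef}) and (\ref{add}),
\begin{equation}\label{var}
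E|\beta_{jk}|^2=\lambda_{jk}\Gamma_j/4\pi,
\end{equation}
so $E|X|^2=T$. By (\ref{band}), $l\approx B^j$ and $C_l\approx v$ whenever $b_{jl}\ne0$. Moreover $b$ is bounded, and bounded away from zero on some interval, so $\sum_lb_{jl}^2\approx B^j$. Hence $\Gamma_j\approx B^{2j}v$ and $T\approx nv$.

Next, let $y_{lm}=(\sqrt{\lambda_{jk}}\,Y_{lms}(\xi_{jk}))_k$, where $k$ runs over all the cubature points of level $j$. By (\ref{orth}), the vectors $y_{lm}$ with $b_{jl}\ne0$ are orthonormal. Extend $u$ by zero outside $K_j$. Then $\langle X,u\rangle=\sum_{l,m}b_{jl}a_{lm}\langle y_{lm},u\rangle$ by (\ref{coef}), and Bessel's inequality gives
\[
E|\langle X,u\rangle|^2=\sum_{l,m}b_{jl}^2C_l\,|\langle y_{lm},u\rangle|^2\le\max_l\,b_{jl}^2C_l\le cv .
\]
\end{proof}

\begin{proposition}\label{mask}
Under Condition \ref{cond}, $E|X^*-X|^2\le cv/n$ for all large $j$.
\end{proposition}

\begin{proof}
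If $k\in K_j$, every point of $G$ is at distance more than $\varepsilon$ from $\xi_{jk}$. By Cauchy--Schwarz and Proposition \ref{tail},
\[
E|\beta_{jk}-\beta^*_{jk}|^2=E\Big|\int_GP\,\overline{\psi_{jk}}\Big|^2
\le E\|P\|^2_{L^2_s}\int_G|\psi_{jk}|^2\le c\,\varepsilon^{-2M-2}B^{2(1-M)j}.
\]
Summing over $k$, we get $n\,E|X^*-X|^2\le c\,B^{(6-2M)j}$, which is at most $cv$ if we choose $M\ge3+\alpha/2$.
\end{proof}

\begin{remark}
Theorem \ref{main} covers fields for which decorrelation fails. Take $s=0$ and $C_l=l^{-\alpha}(2+(-1)^l)$. The coefficients $\beta_{jk}$ are rescaled samples of the field $\sum_{l,m}b_{jl}a_{lm}Y_{lm0}$, whose correlation at antipodal points is $\Gamma_j^{-1}\sum_l(-1)^lb_{jl}^2(2l+1)C_l$. This tends to $1/2$, because $\sum_l(-1)^lb_{jl}^2(2l+1)l^{-\alpha}=O(B^{-j}\Gamma_j)$. Note also that no assumption was made on the moments $Ea_{lm}a_{l'm'}$, so the total spectrum may be split arbitrarily between the $E$ and $B$ modes.
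\end{remark}

\begin{remark}
The margin around the mask may shrink with the frequency. If $\varepsilon$ is replaced by $B^{-\theta j}$, with $0<\theta<1$, the bound in the proof of Proposition \ref{mask} becomes $c\,B^{(6+2\theta-2M(1-\theta))j}$. This is still at most $cv$ for $M$ large, and the rest of the proof is unchanged.
\end{remark}

We close by noting that we have dealt only with the main theorem of \cite{glm}. The tests for asymmetries and the estimators under noise, which are also studied there, are not considered here.

\end{document}
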